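\documentclass{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}{\mathrm{av}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\begin{abstract}
We give a short proof of Felber's asymptotic formula for the average $L^2$-mass of Siegel cusp forms of degree 2 on the imaginary axis. It rests on the defining sum of the Poincar\'e series and on elementary counts of binary quadratic forms. It also gives the same power saving for each single even weight.
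\end{abstract}

\title{The Restriction Norm of Siegel Modular Forms via Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The mass of a Hecke cusp form of large weight is expected to spread evenly over the modular variety, and even over suitable submanifolds. For an individual Siegel modular form this is out of reach, so one tests the expectation on average. This paper concerns the imaginary axis in degree 2.

Let $\mathcal P(\mathbb R)$ be the cone of positive definite symmetric $2\times2$ matrices and $\mathbb H^{(2)}$ the set of symmetric matrices $Z=X+iY$ with $Y\in\mathcal P(\mathbb R)$. Let $S_k^{(2)}$ be the space of cusp forms of even weight $k$ for $\Sp_4(\mathbb Z)$. Blomer and Corbett \cite{BC} introduced the \emph{restriction norm}
$$N(f):=\frac{\pi^2}{90\Vert f\Vert_2^2}\int_{\SL_2(\mathbb Z)\backslash\mathcal P(\mathbb R)}|f(iY)|^2\det(Y)^k\frac{dY}{\det(Y)^{3/2}}.$$
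They predicted that $N(f)\sim4\log(k)$ for Hecke eigenforms and proved this on average over Saito-Kurokawa lifts. Felber \cite{Felber} then treated the whole space. Let $B_k^{(2)}$ be an orthogonal basis of $S_k^{(2)}$, for instance one of Hecke eigenforms. Fix a non-zero smooth function $w\geq0$ supported in $[1,2]$ and put
$$N_{\av}(K):=\frac{17280}{\omega K^4}\sum_{k\in2\mathbb N}w\left(\frac kK\right)\sum_{f\in B_k^{(2)}}N(f),\qquad\omega:=\int_1^2w(x)x^3dx.$$
The constant terms below involve the number
\begin{align}\label{defXi}
\xi:=\lim_{L\to\infty}\Bigg(\sum_{\substack{a,b,c\in\mathbb Z,\ 0\leq b\leq a\leq c\\0<ac-b^2/4\leq L}}\frac1{(ac-b^2/4)^{3/2}}-\frac\pi3\log(L)\Bigg),
\end{align}
which exists by Lemma \ref{lemClassSum}. Our purpose is to give a simple proof of the main theorem of \cite{Felber}.

\begin{theorem}\label{thmNav}
For every $\epsilon>0$,
$$N_{\av}(K)=4\log(K)+C_w+O_{w,\epsilon}(K^{-1/2+\epsilon}),\qquad C_w=\frac{6\xi}\pi+\frac4\omega\int_1^2w(x)x^3\log\left(\frac x{4\pi}\right)dx.$$
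\end{theorem}

The argument makes no use of the sum over $k$, so it proves more.

\begin{theorem}\label{thmSingle}
As $k\to\infty$ through the even integers,
$$\frac{8640}{k^3}\sum_{f\in B_k^{(2)}}N(f)=4\log\left(\frac k{4\pi}\right)+\frac{6\xi}\pi+O(k^{-1/2}\log^7k).$$
\end{theorem}

The only earlier proof of Theorem \ref{thmNav} that we know is the one in \cite{Felber}. It writes $N(f)$ as a spectral moment of twisted Koecher-Maass series, and then applies an approximate functional equation, the Kitaoka formula \cite{Kitaoka} and the pre-trace formula. The off-diagonal terms call for averages of Bessel functions over $k$, Poisson summation, stationary phase and a count of matrices with nearly equal eigenvalues. None of these steps occurs here.

Instead, we integrate the Bergman kernel along the axis. Cogdell and Luo \cite{CL} used this kernel to prove mass equidistribution on average. For the sup-norm problem, Das \cite{Das} expanded it in Poincar\'e series and bounded those directly in a fundamental domain, with no trace formula. That is the work closest to ours in method. Two more ideas are borrowed. The concentration of the Fourier series near $4\pi TY=k\cdot1_2$ is used by Blomer \cite{Blomer} and by Das and Krishna \cite{DK}. Kowalski, Saha and Tsimerman \cite{KST} discard the terms of a Poincar\'e series with $|\det(CZ+D)|>1$ when the weight is large.

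What turns these ideas into an asymptotic formula is a change of variables. We move the imaginary axis into the region where $|\det(CZ+D)|\geq1$ for all $\sm ABCD\in\Sp_4(\mathbb Z)$. It lands there as two explicit pieces, which give an \emph{upper term} and a \emph{lower term}. In this region, a Poincar\'e series has only $O(\log k)$ summands that matter at any given point. Outside a thin set of indices $T$, the only such summands are the obvious ones, and these can be integrated directly. The thin set is handled by the triangle inequality. Besides Stirling's formula, we quote only the classical facts stated in Section \ref{secNotations}.

Section \ref{secNorm} contains the change of variables and the cut-off of the Poincar\'e series. Section \ref{secLemmas} contains two counts of quadratic forms. The upper term is evaluated in Section \ref{secUpper}. In Section \ref{secLower}, we evaluate the lower term and deduce both theorems.

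\subsection{Notations and normalizations}\label{secNotations}
Throughout, $k$ is even and large, $e(z)=e^{2\pi iz}$, and
$$\kappa:=\frac k{4\pi},\qquad\eta:=\frac{\log k}{\sqrt k}.$$
We write $Y[U]=U^tYU$, and $Y\leq V$ means that $V-Y$ is positive semi-definite. The measure $d^*Y=\det(Y)^{-3/2}dy_{11}dy_{12}dy_{22}$ is invariant under $Y\mapsto Y^{-1}$ and under $Y\mapsto Y[U]$ for $U\in\GL_2(\mathbb R)$. So is the Thompson metric
$$\delta(Y,V):=\min\{r\geq0\mid e^{-r}V\leq Y\leq e^rV\}.$$
We also use the $\GL_2(\mathbb Z)$-invariant objects
$$m(Y):=\min_{0\neq q\in\mathbb Z^2}Y[q],\qquad\mu(Y):=\min\left(m(Y),\sqrt{\det(Y)}\right),\qquad\Omega:=\{Y\in\mathcal P(\mathbb R)\mid\mu(Y)\geq1\}.$$
If $\delta(Y,V)\leq r$, then passing from $V$ to $Y$ changes $\mu$, $\sqrt{\det}$ and each diagonal entry by a factor in $[e^{-r},e^r]$. Moreover $\pm(Y-V)\leq(e^r-1)V$, which implies
\begin{align}\label{equEntries}
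|y_{ij}-v_{ij}|\leq(e^r-1)\sqrt{v_{ii}v_{jj}}.
\end{align}

We call $Y$ \emph{reduced} if $0\leq2y_{12}\leq y_{11}\leq y_{22}$. Each $\GL_2(\mathbb Z)$-orbit in $\mathcal P(\mathbb R)$ contains exactly one reduced matrix, and a reduced matrix satisfies
\begin{align}\label{equReduced}
m(Y)=y_{11},\qquad\det(Y)\geq\tfrac34y_{11}y_{22},\qquad Y\geq\tfrac12\diag(y_{11},y_{22}).
\end{align}
Since $\det(Y)Y^{-1}=Y[\sm01{-1}0]$, we always have $m(Y^{-1})=m(Y)/\det(Y)$.

The letter $T$ denotes an element of the set $\mathcal P(\mathbb Z)$ of positive definite matrices $\sm a{b/2}{b/2}c$ with $a,b,c\in\mathbb Z$. We abbreviate it by $T=(a,b,c)$. We write $f(Z)=\sum_Ta_f(T)e(\tr(TZ))$. The Petersson product is the integral of $f\bar g\det(Y)^{k-3}dX\,dY$ over $\Sp_4(\mathbb Z)\backslash\mathbb H^{(2)}$.

For $\gamma=\sm ABCD\in\Sp_4(\mathbb Z)$, put $j(\gamma,Z)=\det(CZ+D)$ and $Y_\gamma=\Im(\gamma Z)$. Then
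\begin{align}\label{equYgamma}
Y_\gamma^{-1}=CYC^t+(CX+D)Y^{-1}(CX+D)^t,\qquad|j(\gamma,Z)|^2=\det(Y)/\det(Y_\gamma).
\end{align}
Let $\Gamma_\infty$ be the subgroup of all $\pm\sm{1_2}S0{1_2}$. Sums over $\gamma$ run over $\Gamma_\infty\backslash\Sp_4(\mathbb Z)$. The cosets with $C=0$ are represented by the maps $\gamma_U:Z\mapsto UZU^t$ with $U\in\GL_2(\mathbb Z)/\{\pm1\}$. Finally, we need two standard facts, for which see \cite[\S6]{Klingen}. For $s>1/2$ and $V\in\mathcal P(\mathbb R)$,
\begin{align}\label{equGamma}
\int_{\mathcal P(\mathbb R)}\det(VY)^se^{-\tr(VY)}d^*Y=\Gamma_2(s):=\sqrt\pi\,\Gamma(s)\Gamma(s-1/2).
\end{align}
For even $k\geq6$, the Poincar\'e series $P_T(Z)=\sum_\gamma j(\gamma,Z)^{-k}e(\tr(T\gamma Z))$ converges absolutely and belongs to $S_k^{(2)}$.

\section{Restriction norm}\label{secNorm}
We work with the Bergman kernel on the diagonal, normalized as
$$\rho(Z):=\frac{(4\pi)^3}{(k-1)(k-3/2)(k-2)}\sum_{f\in B_k^{(2)}}\frac{|f(Z)|^2\det(Y)^k}{\Vert f\Vert_2^2}.$$
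This function is non-negative and invariant under $\Sp_4(\mathbb Z)$.

\subsection{Splitting of the imaginary axis}
\begin{proposition}\label{proSplit}
We have
$$\sum_{f\in B_k^{(2)}}N(f)=\frac{(k-1)(k-3/2)(k-2)}{1440\pi}(I_1+I_2),$$
where the upper term $I_1$ and the lower term $I_2$ are
$$I_1:=\int_{\GL_2(\mathbb Z)\backslash\Omega}\rho(iY)d^*Y,\qquad I_2:=\frac12\iint_{1\leq u\leq v}\int_{-1/2}^{1/2}\rho\begin{pmatrix}iu&x\\x&iv\end{pmatrix}dx\frac{du\,dv}{(uv)^{3/2}}.$$
\end{proposition}

\begin{proof}
The function $\rho(iY)$ is invariant under $\GL_2(\mathbb Z)$ and under $Y\mapsto Y^{-1}$. Its integral over $\SL_2(\mathbb Z)\backslash\mathcal P(\mathbb R)$ is therefore 4 times its integral over the reduced $Y$ with $\det(Y)\geq1$. We must show that the latter is $I_1+I_2$. Use the coordinates
\begin{align}\label{equCoordinates}
Y=\begin{pmatrix}p&px\\px&px^2+v\end{pmatrix},\qquad\det(Y)=pv,\qquad d^*Y=\frac{dx\,dp\,dv}{p^{1/2}v^{3/2}}.
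\end{align}
The part $p\geq1$ gives $I_1$. The remaining part is described by $0\leq x\leq1/2$ and $1<1/p\leq v$. The symplectic matrix with $A=D=\diag(0,1)$ and $C=-B=\diag(1,0)$ acts by
$$\begin{pmatrix}\tau&z\\z&\tau'\end{pmatrix}\mapsto\begin{pmatrix}-1/\tau&z/\tau\\z/\tau&\tau'-z^2/\tau\end{pmatrix},\qquad\text{so that}\qquad iY\mapsto\begin{pmatrix}i/p&x\\x&iv\end{pmatrix}.$$
The substitution $u=1/p$ now gives $I_2$, because the integrand is even in $x$ (apply $\gamma_U$ with $U=\diag(1,-1)$).
\end{proof}

The imaginary part of the argument of $\rho$ lies in $\Omega$ in both terms.

\subsection{Average and Poincar\'e series}
Unfolding and Equation \eqref{equGamma} give
$$\langle f,P_T\rangle=\Gamma_2(k-3/2)\det(4\pi T)^{3/2-k}a_f(T),\qquad\text{hence}\qquad\sum_{f\in B_k^{(2)}}\frac{\overline{a_f(T)}}{\Vert f\Vert_2^2}f=\frac{\det(4\pi T)^{k-3/2}}{\Gamma_2(k-3/2)}P_T.$$
We evaluate this at $Z$, multiply by $\det(Y)^k\overline{e(\tr(TZ))}$ and sum over $T$. Since $\Gamma_2(k)/\Gamma_2(k-3/2)=(k-1)(k-3/2)(k-2)$, the result is
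$$\rho(Z)=\sum_T\sum_\gamma h_{T,\gamma}(Z),\qquad h_{T,\gamma}(Z):=\frac{\det(4\pi TY)^k}{\Gamma_2(k)\det(T)^{3/2}}\cdot\frac{e(\tr(T(\gamma Z-\bar Z)))}{j(\gamma,Z)^k}.$$
The size of these terms is governed by the function
$$\psi_T(Y):=\Gamma_2(k)^{-1/2}\det(4\pi TY)^{k/2}e^{-2\pi\tr(TY)}.$$
By Equation \eqref{equGamma}, $\psi_T(Y)^2d^*Y$ is a probability measure on $\mathcal P(\mathbb R)$. By Equation \eqref{equYgamma} and the definition of $\gamma_U$,
\begin{align}\label{equTerms}
|h_{T,\gamma}(Z)|=\frac{\psi_T(Y)\psi_T(Y_\gamma)}{\det(T)^{3/2}},\qquad h_{T,\gamma_U}(Z)=\frac{\psi_T(Y)\psi_{T[U]}(Y)}{\det(T)^{3/2}}e(\tr((T[U]-T)X)).
\end{align}

The function $\psi_T$ has a sharp peak at $Y_T:=\kappa T^{-1}$. Let $\mathcal B_T$ be the ball $\{Y\mid\delta(Y,Y_T)\leq\eta\}$.

\begin{lemma}\label{lemPeak}
If $n\geq0$ is an integer and $\delta(Y,Y_T)\geq n\eta$, then $\psi_T(Y)\ll k^{3/4}e^{-n\log^2(k)/6}$. Moreover,
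$$\int_{\mathcal B_T}d^*Y\ll\eta^3,\qquad\int_{\mathcal B_T}\psi_T(Y)^2d^*Y=1+O(k^{-1}).$$
\end{lemma}

\begin{proof}
Let $e^{t_1},e^{t_2}$ be the eigenvalues of $Y_T^{-1}Y$, so that $\delta(Y,Y_T)=\max(|t_1|,|t_2|)$. With $\phi(t)=e^t-1-t$, we have
$$\psi_T(Y)^2=\frac{(k/e)^{2k}}{\Gamma_2(k)}e^{-k(\phi(t_1)+\phi(t_2))}.$$
The fraction is $\ll k^{3/2}$ by Stirling's formula. The function $\phi$ is non-negative and convex, with $\phi(0)=0$ and $\phi(\pm\eta)\geq\eta^2/3$. Hence $\phi(t)\geq n\eta^2/3$ for $|t|\geq n\eta$, which gives the first claim.

A ball of radius $r$ has measure $\ll r^3e^{6r}$, as one sees from Equation \eqref{equEntries} after moving its center to $1_2$. This gives the second claim. The third follows by summing the first bound over the shells $n\eta<\delta(Y,Y_T)\leq(n+1)\eta$ with $n\geq1$.
\end{proof}

\subsection{Cut-off}
The next lemma is a form of two classical estimates from Siegel's reduction theory. It is the reason for moving to $\Omega$.

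\begin{lemma}\label{lemJ}
Let $Y\in\Omega$ and $\gamma=\sm ABCD\in\Sp_4(\mathbb Z)$.
\begin{enumerate}
\item[(a)] If $C\neq0$, then $|j(\gamma,Z)|\geq\mu(Y)$.
\item[(b)] If $Y$ is reduced and all $|x_{ij}|\leq1/2$, then every $2\times2$ minor of $(C\ D)$ is $\ll|j(\gamma,Z)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=CX+D$. By Equation \eqref{equYgamma},
\begin{align}\label{equJ}
|j(\gamma,Z)|^2=\det(Y)\det(CYC^t+EY^{-1}E^t).
\end{align}
(a) If $C$ has rank 2, this is at least $\det(Y)^2\geq\mu(Y)^2$. If $C$ has rank 1, we multiply $(C\ D)$ on the left by an element of $\GL_2(\mathbb Z)$ so that the second row of $C$ vanishes. Then the first row $q_1^t$ of $C$ and the common second row $q_2^t$ of $D$ and $E$ are non-zero integral vectors. We have $CYC^t=\diag(Y[q_1],0)$, so \eqref{equJ} is at least $\det(Y)Y[q_1]Y^{-1}[q_2]\geq m(Y)^2$.

(b) Write $Y=R\diag(y_1,y_2)R^t$ with $R$ orthogonal. Then $y_1,y_2\geq1/2$ by Equation \eqref{equReduced}. By the Cauchy-Binet formula, \eqref{equJ} is the sum of the squares of the six minors of $(CR\ \ ER)$, with the weights $y_1^2y_2^2$, $y_1y_2$, $y_1^2$, $y_2^2$, $y_1y_2$ and $1$. So these minors are $\ll|j(\gamma,Z)|$. The claim follows because $(C\ D)$ is $(CR\ \ ER)$ times a bounded $4\times4$ matrix.
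\end{proof}

\begin{lemma}\label{lemCount}
Let $Z=X+iY$ with $Y\in\Omega$, and let $r>0$. Suppose that $\delta(Y,Y_T)\leq r$ for at least one $T$. Then $\det(Y)\ll e^{2r}k^2$, there are $O(e^{3r}k^3)$ such $T$, and there are $O(e^{21r}(1+r\sqrt k))$ cosets $\gamma$ with $\delta(Y_\gamma,Y)\leq2r$.
\end{lemma}

\begin{proof}
The integral symplectic maps $Z\mapsto UZU^t+S$ normalize $\Gamma_\infty$ and preserve the three quantities in question. So we may assume that $Y$ is reduced and $|x_{ij}|\leq1/2$. Then $1\leq y_{11}\leq y_{22}$, and each $T$ as in the statement satisfies
$$T\leq e^r\kappa Y^{-1}\leq e^rk\diag(1/y_{11},1/y_{22}).$$
Thus the entries of $T$ are $O(e^rk)$, and $c\geq1$ gives $y_{22}\leq e^rk$. This proves the first two claims.

Suppose that $\delta(Y_\gamma,Y)\leq2r$. Then $|j(\gamma,Z)|\leq e^{2r}$, so Lemma \ref{lemJ}(b) leaves $O(e^{12r})$ possibilities for the six minors of $(C\ D)$. The minors determine the row space of $(C\ D)$. Hence two cosets with the same minors are represented by $\gamma$ and $\gamma_U\gamma$ for some $U\in\GL_2(\mathbb Z)$. If both cosets are counted, then $UY_\gamma U^t$ is within $2r$ of both $UYU^t$ and $Y$, so that $\delta(UYU^t,Y)\leq4r$.

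It remains to count these $U$. Let $q_1^t,q_2^t$ be the rows of $U$. From $\frac12y_{11}|q_1|^2\leq Y[q_1]\leq e^{4r}y_{11}$, we get $O(e^{4r})$ choices for $q_1$. Given $q_1$, the vector $q_2$ is determined up to sign modulo $\mathbb Zq_1$. So $q_1^tYq_2$ runs through two arithmetic progressions of difference $Y[q_1]\geq y_{11}$. By Equation \eqref{equEntries}, it lies within $(e^{4r}-1)\sqrt{y_{11}y_{22}}$ of $y_{12}$. Since $y_{22}/y_{11}\leq e^rk$, this leaves $O(e^{5r}(1+r\sqrt k))$ choices for $q_2$.
\end{proof}

We call a pair $(T,\gamma)$ \emph{close} at $Z$ if both $Y$ and $Y_\gamma$ lie in $\mathcal B_T$. In that case $\delta(Y_\gamma,Y)\leq2\eta$.

\begin{proposition}\label{proCutoff}
Let $Z=X+iY$ with $Y\in\Omega$.
\begin{enumerate}
\item[(a)] The sum of $|h_{T,\gamma}(Z)|$ over all pairs that are not close is $\ll k^{-1}\det(Y)^{-1}$.
\item[(b)] For each $T$, the sum of $|h_{T,\gamma}(Z)|$ over the close pairs $(T,\gamma)$ is $\ll k^{3/2}\log(k)\det(T)^{-3/2}$.
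\item[(c)] If there is a close pair with $C\neq0$, then $\mu(Y)\leq e^{2\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $n\geq1$, consider the pairs with $n\eta<\max(\delta(Y,Y_T),\delta(Y_\gamma,Y_T))\leq(n+1)\eta$. If there is such a pair, we multiply the three bounds of Lemma \ref{lemCount} for $r=(n+1)\eta$. This shows that their number is $\ll k^6e^n/\det(Y)$. Each of them contributes $\ll k^{3/2}e^{-n\log^2(k)/6}$ by Equation \eqref{equTerms} and Lemma \ref{lemPeak}. Summing the geometric series in $n$ gives the claim.

(b) By Lemma \ref{lemCount} with $r=\eta$, there are $O(\log k)$ terms. Each is $\ll k^{3/2}\det(T)^{-3/2}$.

(c) Lemma \ref{lemJ}(a) and Equation \eqref{equYgamma} give $\mu(Y)\leq|j(\gamma,Z)|\leq e^{2\eta}$.
\end{proof}

\section{Technical lemmas}\label{secLemmas}
Let $\mathcal R$ be the set of reduced $T=(a,b,c)\in\mathcal P(\mathbb Z)$, that is, those with $0\leq b\leq a\leq c$. For these, $\det(T)\asymp ac$.

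\subsection{Sums over reduced forms}
The main term will come from
$$M(t):=\sum_{\substack{T\in\mathcal R\\tT^{-1}\in\Omega}}\det(T)^{-3/2}.$$
Its evaluation starts from Gauss's mean value of class numbers, whose short proof we include.

\begin{lemma}\label{lemClassSum}
The limit \eqref{defXi} exists, and for $t\geq2$ we have
$$M(t)=\frac{2\pi}3\log(t)+\xi-2+O(t^{-1/2}).$$
\end{lemma}

\begin{proof}
Let $L\geq2$. We count the $T\in\mathcal R$ with $\det(T)\leq L$. They satisfy $a^2\leq4L/3$. For given $a$ and $b$, the number of $c$ is $a^{-1}G(a,b/a)+O(1)$, where $G(a,y)=\max(0,L-a^2(1-y^2/4))$. For $a\geq0$ and $0\leq y\leq1$, the function $G$ is monotone in each variable and bounded by $L$. Replacing the sum over $b$ by an integral thus costs $O(L/a)$ for each $a$, and doing the same for $a$ costs $O(L)$. The count is
$$\int_0^1\int_0^\infty G(a,y)\,da\,dy+O(L\log L)=\frac{2\pi}9L^{3/2}+O(L\log L).$$
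By partial summation, $\xi$ exists and
\begin{align}\label{equGauss}
\sum_{\substack{T\in\mathcal R\\\det(T)\leq t^2}}\det(T)^{-3/2}=\frac{2\pi}3\log(t)+\xi+O(t^{-1}\log t).
\end{align}

The condition $tT^{-1}\in\Omega$ means $\det(T)\leq\min(t^2,ta)$. So we must remove from \eqref{equGauss} the forms with $ta<\det(T)\leq t^2$. These have $a<t$, and $s:=\det(T)/a=c-b^2/4a$ runs over a translate of $\mathbb Z$ in $(t,t^2/a]$. The condition $c\geq a$ is then automatic. Their contribution is
$$\sum_{1\leq a<t}\frac{a+1}{a^{3/2}}\left(\frac2{\sqrt t}-\frac{2\sqrt a}t+O(t^{-3/2})\right)=4-2+O(t^{-1/2}).\qedhere$$
\end{proof}

\subsection{Forms near their own orbit}
\begin{lemma}\label{lemWalls}
Let $\mathcal E$ be the set of $T\in\mathcal R$ with $c\leq k$ such that $0<\delta(T,T[U])\leq2\eta$ for some $U\in\GL_2(\mathbb Z)$. Then
$$\sum_{T\in\mathcal E}\det(T)^{-3/2}\ll\eta\log^2k.$$
\end{lemma}

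\begin{proof}
We use the usual descent for reflection groups. A form is reduced when $\ell_1=2b$, $\ell_2=a-b$ and $\ell_3=c-a$ are non-negative. The three substitutions
$$s_1T=(a,-b,c),\qquad s_2T=(a,2a-b,a-b+c),\qquad s_3T=(c,b,a)$$
come from $\GL_2(\mathbb Z)$, and $s_iT=T$ if $\ell_i(T)=0$. The linear form $\ell=4a-b+3c$ satisfies $\ell(s_iT)=\ell(T)+\ell_i(T)$.

Let $T\in\mathcal E$. Among the finitely many $T'$ in its orbit with $0<\delta(T,T')\leq2\eta$, choose one with $\ell(T')$ minimal. Since $T'\neq T$, it is not reduced, so $\ell_i(T')<0$ for some $i$. If $\ell_i(T)$ were zero, then $s_iT'$ would be at the same distance from $T$ and have a smaller value of $\ell$. Therefore $0<\ell_i(T)<\ell_i(T-T')$. By Equation \eqref{equEntries}, one of the following holds:
$$0<b\ll\eta\sqrt{ac},\qquad0<a-b\ll\eta\sqrt{ac},\qquad0<c-a\ll\eta c.$$
In the first two cases, there are $O(\eta\sqrt{ac})$ values of $b$ for each pair $(a,c)$. In the third, $a\asymp c$ and there are $O(\eta c^2)$ pairs $(a,b)$ for each $c$. The sum is thus
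$$\ll\sum_{a,c\leq k}\frac\eta{ac}+\sum_{c\leq k}\frac\eta c\ll\eta\log^2k.\qedhere$$
\end{proof}

\section{Upper term}\label{secUpper}
\begin{proposition}\label{proUpper}
We have $I_1=\frac{2\pi}3\log(\kappa)+\xi-2+O(k^{-1/2}\log^7k)$.
\end{proposition}

\begin{proof}
Let $F_T(Y)$ be the sum of $h_{T,\gamma}(iY)$ over the $\gamma$ for which $(T,\gamma)$ is close at $iY$. This function is supported in $\mathcal B_T$. Conjugating $\gamma$ by $\gamma_U$ shows that $F_{T[U]}(Y)=F_T(UYU^t)$. The function $\det(Y)^{-1}$ is integrable over $\GL_2(\mathbb Z)\backslash\Omega$, since $p\geq1$ and $v\geq3/4$ there in the coordinates \eqref{equCoordinates}. So Proposition \ref{proCutoff}(a) and unfolding give
\begin{align}\label{equUnfolded}
I_1=\sum_{T\in\mathcal R}\frac1{n_T}\int_\Omega F_T(Y)d^*Y+O(k^{-1}),
\end{align}
where $n_T$ is the number of $U\in\GL_2(\mathbb Z)/\{\pm1\}$ with $T[U]=T$.

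The ball $\mathcal B_T$ meets $\Omega$ only if $\mu(Y_T)\geq e^{-\eta}$. We may therefore restrict to these $T$, which are the ones summed in $M(e^\eta\kappa)$. They satisfy $\frac34ac\leq\det(T)\leq e^\eta\kappa a$, hence $c\leq k$. We call such a $T$ \emph{regular} if $\mu(Y_T)\geq e^{4\eta}$ and $T\notin\mathcal E$.

Let $T$ be regular and $Y\in\mathcal B_T$. Then $\mu(Y)\geq e^{3\eta}$. So $Y\in\Omega$, and by Proposition \ref{proCutoff}(c) only cosets $\gamma_U$ occur in $F_T(Y)$. Such a coset occurs exactly when $Y\in\mathcal B_{T[U]}$. This forces $\delta(T,T[U])\leq2\eta$, so it happens exactly when $T[U]=T$. Equation \eqref{equTerms} and Lemma \ref{lemPeak} now give
\begin{align}\label{equRegular}
\frac1{n_T}\int_\Omega F_T(Y)d^*Y=\frac1{\det(T)^{3/2}}\int_{\mathcal B_T}\psi_T(Y)^2d^*Y=\frac{1+O(k^{-1})}{\det(T)^{3/2}}.
\end{align}

If $T$ is not regular, Proposition \ref{proCutoff}(b) and Lemma \ref{lemPeak} bound its term in \eqref{equUnfolded} by
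$$\ll\eta^3k^{3/2}\log(k)\det(T)^{-3/2}=\log^4(k)\det(T)^{-3/2}.$$
By Lemmas \ref{lemClassSum} and \ref{lemWalls}, the sum of $\det(T)^{-3/2}$ over these $T$ is at most
$$M(e^\eta\kappa)-M(e^{-4\eta}\kappa)+\sum_{T\in\mathcal E}\det(T)^{-3/2}\ll\eta\log^2k.$$
Hence $I_1=M(e^\eta\kappa)+O(\eta\log^6k)$, and Lemma \ref{lemClassSum} completes the proof.
\end{proof}

\begin{remark}
The factor $n_T$ cancels in Equation \eqref{equRegular}, so all $\GL_2(\mathbb Z)$-classes enter $\xi$ with the same weight. In the computation of \cite[Section 4]{Felber}, the ambiguous classes appear with twice the weight of the others, which leads to a different value of the constant term. The theorem in \cite{Felber} does not specify that value, so its statement is not affected.
\end{remark}

\section{Lower term}\label{secLower}
\begin{proposition}\label{proLower}
We have $I_2=2+O(k^{-1/2}\log^5k)$.
\end{proposition}

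The proof occupies the next two subsections. Let $Z=\sm{iu}xx{iv}$ with $1\leq u\leq v$, so that $Y=\diag(u,v)$ and $\mu(Y)=u$. We call the two cosets $\gamma_U$ with $U=\diag(1,\pm1)$ \emph{diagonal}. The measure in $I_2$ has total mass 1, so Proposition \ref{proCutoff}(a) gives
$$I_2=I_2^{\rm diag}+I_2^{\rm off}+O(k^{-1}).$$
Here $I_2^{\rm diag}$ is the contribution of all pairs $(T,\gamma)$ with $\gamma$ diagonal, and $I_2^{\rm off}$ is that of the close pairs with $\gamma$ not diagonal.

\subsection{Diagonal cosets}
By Equation \eqref{equTerms}, the two diagonal terms for $T=(a,b,c)$ add up to $\det(T)^{-3/2}\psi_T(Y)^2(1+e(-2bx))$. The integral of $e(-2bx)$ over $x$ vanishes unless $b=0$. We put
$$g(t):=\frac{(4\pi t)^ke^{-4\pi t}}{\Gamma(k)},\qquad\beta:=\int_{-1}^1(1-t^2)^{k-3/2}dt=\frac{\Gamma_2(k)}{\Gamma(k)^2}\asymp k^{-1/2}.$$
After summing over $T$ and integrating over $x$, we obtain
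$$\sum_{a,c\geq1}\frac{g(au)g(cv)}{\beta(ac)^{3/2}}\Bigg(1+\sum_{b^2<4ac}\left(1-\frac{b^2}{4ac}\right)^{k-3/2}\Bigg).$$
The summand in $b$ is at most 1 and decreases with $|b|$. Comparing the sum with an integral, we see that the bracket is $2\beta\sqrt{ac}+O(1)$. The whole expression is symmetric in $u$ and $v$, so
$$I_2^{\rm diag}=\frac12H_1^2+O(k^{1/2}H_{3/2}^2),$$
where, with the substitution $t=au$,
$$H_\sigma:=\sum_{a\geq1}\frac1{a^\sigma}\int_1^\infty g(au)\frac{du}{u^{3/2}}=\int_0^\infty\frac{g(t)}{\sqrt t}\sum_{1\leq a\leq t}a^{1/2-\sigma}\frac{dt}t.$$
For all $t>0$, we have $\sum_{a\leq t}a^{-1/2}=2\sqrt t+O(1)$ and $\sum_{a\leq t}a^{-1}\ll\log(k)+t/k$. The integral $\int_0^\infty g(t)t^s\frac{dt}t=(4\pi)^{-s}\Gamma(k+s)/\Gamma(k)$ equals 1 for $s=0$ and is $\ll k^s$ for $s=\pm1/2$. Hence $H_1=2+O(k^{-1/2})$ and $H_{3/2}\ll k^{-1/2}\log k$. This gives
$$I_2^{\rm diag}=2+O(k^{-1/2}\log^2k).$$

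\subsection{Other cosets}
Let $(T,\gamma)$ be close at $Z$. Then $\delta(T,\diag(\kappa/u,\kappa/v))\leq\eta$, so
\begin{align}\label{equBox}
|\log(au/\kappa)|\leq\eta,\qquad|\log(cv/\kappa)|\leq\eta,\qquad b\ll\eta\sqrt{ac}.
\end{align}
In particular, $a,c\leq k$ and $\det(T)\asymp ac$. For given $(a,c)$, there are $O(1+\eta\sqrt{ac})$ values of $b$, and $(u,v)$ lies in a box of measure $\ll\eta^2\sqrt{ac}/k$ with respect to $(uv)^{-3/2}du\,dv$. By Proposition \ref{proCutoff}(b), the contribution of $(a,c)$ to $I_2^{\rm off}$ is
\begin{align}\label{equPair}
\ll\frac{k^{3/2}\log k}{(ac)^{3/2}}(1+\eta\sqrt{ac})\frac{\eta^2\sqrt{ac}}k=\frac{\log^3k}{\sqrt k}\left(\frac1{ac}+\frac\eta{\sqrt{ac}}\right).
\end{align}
Only few pairs $(a,c)$ occur when $\gamma$ is not diagonal. Recall that $\delta(Y_\gamma,Y)\leq2\eta$. There are three cases, and in each we use Equation \eqref{equBox} to pass from $(u,v)$ to $(a,c)$.
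\begin{enumerate}
\item If $C\neq0$, then $1\leq u\leq e^{2\eta}$ by Proposition \ref{proCutoff}(c). So $a=\kappa(1+O(\eta))$.
\item If $\gamma=\gamma_U$ with $U_{12}\neq0$, then the upper left entry of $UYU^t$ is at least $v$. So $u\leq v\leq e^{2\eta}u$ and $c=a(1+O(\eta))$.
\item If $\gamma=\gamma_U$ with $U_{12}=0\neq U_{21}$, then the off-diagonal entry of $UYU^t$ is $\pm U_{21}u$. Equation \eqref{equEntries} gives $u\ll\eta\sqrt{uv}$. So $v\gg\eta^{-2}$ and $c\ll\eta^2k$.
\end{enumerate}
In each case, the sum of $(ac)^{-1/2}$ over the admissible $a,c\leq k$ is $\ll\eta k$. Summing \eqref{equPair}, we find
$$I_2^{\rm off}\ll\frac{\log^3k}{\sqrt k}(\log^2k+\eta^2k)\ll k^{-1/2}\log^5k.$$
Proposition \ref{proLower} follows.

\subsection{Sum over $k$}
Propositions \ref{proSplit}, \ref{proUpper} and \ref{proLower} together give
$$\frac{8640}{k^3}\sum_{f\in B_k^{(2)}}N(f)=\frac6\pi(1+O(k^{-1}))(I_1+I_2)=4\log(\kappa)+\frac{6\xi}\pi+O(k^{-1/2}\log^7k),$$
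which is Theorem \ref{thmSingle}. We insert this in the definition of $N_{\av}(K)$ and write $x=k/K$:
$$N_{\av}(K)=\frac1\omega\cdot\frac2K\sum_{x\in\frac2K\mathbb N}w(x)x^3\left(4\log(K)+4\log\left(\frac x{4\pi}\right)+\frac{6\xi}\pi\right)+O_w(K^{-1/2}\log^7K).$$
This is a Riemann sum of mesh $2/K$, and it differs from the corresponding integral by $O_w(K^{-1}\log K)$. The integral equals $4\log(K)+C_w$, so Theorem \ref{thmNav} is proved. \qed

\end{document}
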